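\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\title{Exactness and rigidity\\in Neumann's covering lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
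\begin{document}
\maketitle

\begin{abstract}
Let a group $G$ be the irredundant union of $k$ cosets, and let $D$ be
the intersection of the corresponding subgroups. Fix $d\ge6$ and write
$k-1=a(d-1)+r$ with $0\le r\le d-2$. Among groups that do not involve
the alternating group of degree $d+1$, we prove that
\[
 \max\,[G:D]=(d!)^a\,(r+1)!\qquad(k\ge1).
\]
When $r=0$, equality holds exactly when $D$ is joined to $G$ by a
subnormal series whose factors are symmetric groups of degree $d$.
For soluble groups we obtain $[G:D]\le3.3^{\,k-1}$. These results
follow from a structure theorem for irredundant covers of arbitrary
groups. Its proof combines a descent through primitive quotients with
a regularity bound for logarithmic de Rham complexes in
characteristic~$p$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A cover
\begin{equation}\label{eq:cover}
 G=x_1H_1\cup\dots\cup x_kH_k
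\end{equation}
of a group by cosets is \emph{irredundant} if no member can be omitted.
Put $D=H_1\cap\dots\cap H_k$. Neumann's covering lemma
\cite{Neumann1954a,Neumann1954b} says that $[G:D]$ is then finite and
bounded in terms of $k$. Erd\H{o}s's questions on groups with few
pairwise noncommuting elements \cite{Neumann1976,Pyber1987} concern a
special cover of this kind, formed by the centralizers of a maximal
noncommuting set. Those questions now have exact answers. Lecomte
determined the largest abelian covering number, first for large
parameters \cite{LecomteA} and then for all parameters \cite{LecomteC},
and also the largest index of the centre \cite{LecomteB}. We seek an
answer of the same precision for arbitrary irredundant covers.

Tomkinson \cite{Tomkinson} proved that $[G:D]\le k!$, with equality for
a cover of the symmetric group $\Sym(k)$. Motivated by abelian covers,
Pyber \cite{Pyber1997} conjectured an exponential bound for subgroup
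covers of elementary abelian groups, and Szegedy \cite{Szegedy}
extended the conjecture to coset covers of abelian groups. Nagy, Pach
and Tomon \cite{NPT} proved it, with the bound $20^k$. For $p$-groups
one has $[G:D]\le p^{k-1}$ \cite[Lemma~2.1]{LecomteB}, and Sambale
\cite{Sambale} showed that each individual index $[G:H_i]$ is at most
$2^{k-1}$ in every group. We know of no exponential bound on $[G:D]$ in
the literature for soluble groups.

We show that alternating groups are the only source of
superexponential growth, and we measure their effect exactly.
Say that $G$ \emph{involves} a finite group $T$ if a subgroup of finite
index in $G$ maps onto $T$. Let $f_d(k)$ be the maximum of $[G:D]$ over
all irredundant covers \eqref{eq:cover} of groups, finite or infinite,
that do not involve $\Alt(d+1)$.

\begin{theorem}[Exactness and rigidity]\label{thm:main}
Let $d\ge6$ and $k\ge1$, and write $k-1=a(d-1)+r$ with $0\le r\le d-2$.
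Then
\begin{equation}\label{eq:main}
 f_d(k)=(d!)^a\,(r+1)!.
\end{equation}
For every $d\ge5$, an irredundant cover \eqref{eq:cover} of a group not
involving $\Alt(d+1)$ satisfies
\begin{equation}\label{eq:rate}
 [G:D]\le(d!)^{(k-1)/(d-1)}.
\end{equation}
Equality holds in \eqref{eq:rate} if and only if $a=(k-1)/(d-1)$ is an
integer and there is a series
$D=D_a\trianglelefteq\dots\trianglelefteq D_0=G$ with all factors
isomorphic to $\Sym(d)$. Such covers exist for every $a\ge0$.
\end{theorem}

A transitive group of degree $k$ is the disjoint union of the cosets
$\{g:g(i)=1\}$, and here $D=1$. For this cover, \eqref{eq:rate} is
Mar\'oti's sharp bound \cite{Maroti} for the permutation groups studied
by Babai, Cameron and P\'alfy \cite{BCP}. Thus no irredundant cover can
do better than the permutation groups do.

Theorem~\ref{thm:main} follows from a statement with no hypothesis on
the group. Throughout the paper put
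\[
 \gamma=3.3.
\]
For an integer $m\ge2$, call an inclusion $K\le H$ an \emph{$m$-step}
if $[H:K]\le m!$ and at least one of the following holds:
\begin{enumerate}[label=(S\arabic*)]
\item $[H:K]<\gamma^{m-1}$;
\item $m\ge5$, and $K$ contains the kernel of a homomorphism from $H$
onto $\Alt(m)$ or $\Sym(m)$.
\end{enumerate}
For $m\ge5$ the condition $[H:K]\le m!$ is automatic, because
$\gamma^4<120$.

\begin{theorem}[Structure of irredundant covers]\label{thm:structure}
For every irredundant cover \eqref{eq:cover} of any group, there is a
chain $D=D_t\le\dots\le D_0=G$ in which $D_s\le D_{s-1}$ is an
$m_s$-step and $\sum_s(m_s-1)\le k-1$.
\end{theorem}

Since $\prod_s m_s!\le k!$, this contains Tomkinson's theorem. A soluble
group has no steps of type (S2), so its covers satisfy
$[G:D]\le3.3^{\,k-1}$. This improves the bound $20^k$ even for abelian
groups.

The argument is in three parts. Section~\ref{sec:model} constructs the
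extremal covers and reduces Theorem~\ref{thm:structure} to cosets of
maximal subgroups. Section~\ref{sec:linear} bounds covers of vector
spaces by a method in characteristic $p$. Section~\ref{sec:primitive}
confines a cover to a single type of chief factor and finds the first
step of the chain there. Appendix~\ref{app:numerics} contains the
numerical comparisons. The classification of finite simple groups
enters only for nonabelian chief factors, through the $2$-generation of
simple groups and Mar\'oti's bound for primitive groups.

\section{The symmetric model and the reduction to maximal subgroups}
\label{sec:model}

We first pass to finite groups and give the lower bound. We then show
that one sufficiently economical subfamily controls the whole cover.

\begin{lemma}[Finite reduction]\label{lem:finite}
It suffices to prove Theorem~\ref{thm:structure} for finite groups.
\end{lemma}
\begin{proof}
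By Neumann's lemma, the core $N$ of $D$ has finite index. The cover
descends to an irredundant cover of $G/N$ with intersection $D/N$, and
the preimage of an $m$-step is an $m$-step.
\end{proof}

\paragraph{Conventions.}
Groups are finite until Section~\ref{sec:completion}. We index a cover
by a set $E$, and put $H_S=\bigcap_{i\in S}H_i$ for $S\subseteq E$.
A \emph{private point} of a member is a point lying in no other member.
We write $K\preceq_jH$ if $K$ is joined to $H$ by a possibly empty chain
of $m_s$-steps with $\sum_s(m_s-1)\le j$. Thus
$L\preceq_iK\preceq_jH$ implies $L\preceq_{i+j}H$, and
Theorem~\ref{thm:structure} asserts that $H_E\preceq_{|E|-1}G$.

For $j=a(d-1)+r$ with $0\le r\le d-2$, put
$\varphi_d(j)=(d!)^a(r+1)!$. This is the product of the first $j$ terms
of the periodic sequence $2,3,\dots,d,2,3,\dots,d,\dots$. No $j$
consecutive terms have a smaller product, so
\begin{equation}\label{eq:supermult}
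 \varphi_d(i)\varphi_d(j)\le\varphi_d(i+j).
\end{equation}

The following example is a product of Tomkinson's covers.

\begin{lemma}[The symmetric model]\label{lem:model}
For $d\ge4$ and $k\ge1$, one has $f_d(k)\ge\varphi_d(k-1)$.
\end{lemma}
\begin{proof}
Write $k-1=a(d-1)+r$ and let $G=\Sym(d)^a\times\Sym(r+1)$. A simple
section of a direct product is a section of a factor, so $G$ does not
involve $\Alt(d+1)$. Let $m_s$ be the degree of the $s$-th factor, and
consider the $k$ cosets
\[
 \{g:g_s(i)=m_s\}\quad(1\le i<m_s),\qquad
 \{g:g_s(m_s)=m_s\text{ for all }s\}.
\]
They cover $G$. The transposition $(i\ m_s)$ in the $s$-th factor is a
private point of the corresponding member, and the identity is a
private point of the last member. The subgroups intersect trivially.
\end{proof}

The next reduction follows a method used for abelian groups in
\cite{Szegedy,NPTadditive} and for $p$-groups in
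\cite[Lemma~2.1]{LecomteB}.

\begin{proposition}[Reduction to maximal subgroups]\label{prop:reduction}
If Theorem~\ref{thm:structure} is false, it has a finite counterexample
in which every $H_i$ is maximal and no nonempty $S\subseteq E$
satisfies $H_S\preceq_{|S|-1}G$.
\end{proposition}
\begin{proof}
In any irredundant cover, if $x$ is a private point of member $j$ and
$j\notin S$, then $xH_S$ is disjoint from every member indexed by $S$.
Taking $S=E\setminus\{j\}$ gives $xH_S\subseteq xH_j$, and hence
\begin{equation}\label{eq:drop}
 H_{E\setminus\{j\}}=H_E.
\end{equation}

Choose a finite counterexample with $k$ minimal and, subject to this,
with $\sum_i[G:H_i]$ minimal. Then $k\ge2$ and all $H_i$ are proper.
We claim that no nonempty proper subset $S$ satisfies
$H_S\preceq_{|S|}G$. Otherwise take such a set of maximum size, and a
private point $x$ of a member outside it. The members outside $S$ cover
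$xH_S$. Choose an irredundant subcover of $xH_S$, indexed by
$T\subseteq E\setminus S$. After translation it is a cover of $H_S$ by
cosets of the subgroups $H_S\cap H_i$. As $1\le|T|<k$, we get
$H_{S\cup T}\preceq_{|T|-1}H_S$, and so
$H_{S\cup T}\preceq_{|S\cup T|-1}G$. The choice of $S$ forces
$S\cup T=E$, a contradiction. This proves the claim, and with it the
last assertion of the proposition.

Suppose that $H_1<M<G$. Replace $x_1H_1$ by $x_1M$ and choose an
irredundant subcover, indexed by $T$. Then $1\in T$ and $|T|\ge2$.
This cover has fewer members or a smaller index sum, so it satisfies
the theorem. By \eqref{eq:drop} its intersection is
$H_{T\setminus\{1\}}$. The set $T\setminus\{1\}$ now contradicts the
claim.
\end{proof}

\section{Covers of vector spaces}\label{sec:linear}

An abelian chief factor leads to a cover of a vector space by affine
subspaces. We need the following bounds for such covers.

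\begin{proposition}[Linear covers]\label{prop:linear}
Let $W=\F_p^N$, with $N\ge1$, be covered irredundantly by $k$ cosets of
subspaces $W_i$. Suppose that every $W_i$ has codimension $e$ and that
$\bigcap_iW_i=0$. Then
\[
 k\ge p^e,\qquad k\ge N+(p-1)^e,\qquad\text{and, if $p$ is odd,}\quad
 k\ge\frac{p+1}4\,(N+1).
\]
\end{proposition}

The first two inequalities are elementary. For hyperplanes, the bound
in \cite{NPT} has order $N\log p$, and its constant is too small for our
purpose. We derive the third inequality from a statement about
polynomials.

\begin{proposition}[Products of linear forms]\label{prop:forms}
Let $\K$ be an algebraically closed field of odd characteristic $p$,
and let $(\ell_i)_{i\in E}$ be a finite family of nonzero linear forms
in $z_1,\dots,z_n$. If $\prod_i\ell_i\in(z_1^p,\dots,z_n^p)$, then some
nonempty $F\subseteq E$ satisfies
\[
 |F|\ge\frac{p+1}4\,(\rk F+1),\qquad\text{where }
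 \rk F=\dim\langle\ell_i:i\in F\rangle.
\]
\end{proposition}

We detect the coefficient of $(z_1\cdots z_n)^{p-1}$ with the Cartier
operator on a twisted logarithmic de Rham complex, an idea going back
to Hara \cite{Hara}. His method needs a lift of the variety modulo
$p^2$ and a prime that is large compared with the dimension. Neither is
available here. Instead we bound the degrees in which the obstruction
is generated over the ring of $p$-th powers.

\subsection{Logarithmic forms on the wonderful model}

We may assume that the $\ell_i$ span the dual of $V=\K^n$, and we call
such a family an \emph{arrangement}. Repetitions are allowed.
Put $R=\K[V]$, with its usual grading. A \emph{flat} is a subset
$F\subseteq E$ containing every index whose form lies in the span of
the forms indexed by $F$. Put $V_F=\bigcap_{i\in F}\ker\ell_i$. The
forms in $F$ give an arrangement $E|F$ on $V/V_F$. The other forms
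restrict to an arrangement $E/F$ on $V_F$, whose flats are the sets
$F'\setminus F$ for flats $F'\supseteq F$.

Let $U$ be the complement of the hyperplanes $\ker\ell_i$. The
\emph{wonderful model} $X=X(E)$ is the closure of $U$ in
$V\times\prod_F\mathbb P(V/V_F)$, the product being over the nonempty
flats. We use its description by De Concini and Procesi \cite{DCP}.
The variety $X$ is smooth and projective over $V$, and is isomorphic to
$V$ over $U$. Its boundary $\Delta=X\setminus U$ is a simple normal
crossings divisor with one component $\Delta_F$ for each nonempty flat,
and $\operatorname{div}\ell_i=\sum_{F\ni i}\Delta_F$.

The model is covered by affine charts, one for each maximal chain of
flats $\varnothing=F_0\subset\dots\subset F_n=E$. Choose a form $z_s$
indexed by an element of $F_s\setminus F_{s-1}$, and put
\begin{equation}\label{eq:chart}
 t_s=z_s/z_{s+1}\quad(s<n),\qquad t_n=z_n.
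\end{equation}
For $i\in F_s\setminus F_{s-1}$ we have
$\ell_i=z_su_i(t_1,\dots,t_{s-1})$, where $u_i$ is a polynomial with
$u_i(0)\ne0$. The chart has coordinate ring
$\K[t_1,\dots,t_n][u_i^{-1}:i\in E]$. On it $\Delta_{F_s}$ is given by
$t_s=0$, and the other boundary components are absent.

Write $\Omega^j=\Omega_X^j(\log\Delta)$ and $L^j=H^0(X,\Omega^j)$.
On each chart the forms $\dlog z_s$ are a basis of $\Omega^1$. They have
degree zero, as do $t_1,\dots,t_{n-1}$, while $t_n$ has degree one.
Hence $L^j$ is a finitely generated graded $R$-module with no negative
degrees. Also $L^0=R$.

A projective version of the next vanishing statement is proved in
\cite{Liu}. We give a direct proof of the form we need.

\begin{lemma}[Logarithmic forms]\label{lem:log}
One has $H^i(X,\Omega^j)=0$ for $i>0$, and $L^j$ has projective
dimension at most $j$. Consequently
\begin{equation}\label{eq:duality}
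 \RG\bigl(X,\Omega^j(-\Delta)\bigr)\cong
 \mathbf R\!\operatorname{Hom}_R\bigl(L^{n-j},R(-n)\bigr),
\end{equation}
and $H^i(X,\Omega^j(-\Delta))=0$ whenever $i+j>n$.
\end{lemma}
\begin{proof}
Call $Y$ a \emph{model} of $E$ if it is a smooth variety, projective
over $V$ and isomorphic to $V$ over $U$, its boundary has simple normal
crossings, and its logarithmic one-forms are generated by the
$\dlog\ell_i$. Suppose that $g:X\to Y$ is a morphism over $V$. The
logarithmic forms of $Y$ pull back isomorphically to those of $X$,
since the natural map is a surjection of vector bundles of equal rank.
Moreover $\mathbf Rg_*\mathcal O_X=\mathcal O_Y$, as holds for every
proper birational morphism of smooth varieties over a perfect field
\cite{CR}. Thus $\RG(X,\Omega^j)$ may be computed on $Y$.

We induct on $|E|$. If the forms are a basis, then $V$ is a model and
$L^j$ is free. Otherwise some form $\ell_e$ lies in the span of the
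rest. If it is proportional to another form, deleting it does not
change $X$. So assume that $\{e\}$ is a flat, and put
$Y=X(E\setminus\{e\})$, with boundary $\Delta'$.

On a chart of $Y$, write $\ell_e=c_1z_1+\dots+c_sz_s$ with $c_s\ne0$.
Then $s\ge2$ and
\[
 \ell_e=z_su,\qquad u=c_s+t_{s-1}w(t_1,\dots,t_{s-2})
\]
for a polynomial $w$. At a zero of $u$, both $t_{s-1}$ and
$\partial u/\partial t_{s-1}$ are nonzero, so $u$ can replace $t_{s-1}$
as a local coordinate. Therefore the strict transform $H$ of
$\ker\ell_e$ is smooth, and $\Delta'+H$ has simple normal crossings.
It follows that $Y$, with boundary $\Delta'+H$, is a model of $E$, and
that $H$ is a model of $E/\{e\}$. Projection gives a morphism $X\to Y$.
It maps $\Delta_{\{e\}}$, which the charts identify with $X(E/\{e\})$,
onto $H$.

The residue sequence
\[
 0\to\Omega_Y^j(\log\Delta')\to\Omega_Y^j(\log(\Delta'+H))
 \to\Omega_H^{j-1}(\log\Delta'|_H)\to0
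\]
and induction now give the vanishing of higher cohomology. They also
exhibit $L^j(E)$ as an extension of $L^{j-1}(E/\{e\})$ by
$L^j(E\setminus\{e\})$. The former has projective dimension at most
$j-1$ over $R/(\ell_e)$, and so at most $j$ over $R$.

Finally, $\Omega^j(-\Delta)\otimes\Omega^{n-j}\to\omega_X$ is a perfect
pairing. Grothendieck duality for $X\to V$ gives \eqref{eq:duality},
and the bound on projective dimension gives the last assertion.
\end{proof}

\subsection{A regularity bound}

Let $B=\K[z_1^p,\dots,z_n^p]\subseteq R$. For a bounded complex $C$ of
graded $B$-modules with finitely generated cohomology, put
\[
 \overline C=C\otimes_B^{\mathbf L}\K,\qquad
 \reg C=\sup\{\,i+h/p:H^i(\overline C)_h\ne0\,\}.
\]
An exact triangle $C'\to C\to C''$ gives
\begin{equation}\label{eq:triangle}
 \reg C\le\max\{\reg C',\reg C''\},\qquad
 \reg C'\le\max\{\reg C,\reg C''+1\}.
\end{equation}
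A complex over the corresponding ring for a subspace $V_F$ has the same
regularity when it is viewed over $B$. Indeed, $\overline C$ is then
tensored with an exterior algebra whose generators have cohomological
degree $-1$ and internal degree $p$.

For an integer function $o$ on the nonempty flats, the sheaves
$\Omega^j\langle o\rangle=\Omega^j(-\sum_Fo(F)\Delta_F)$ form a complex
under exterior differentiation, which is $B$-linear. For
$b\in\mathbb Z_{\ge0}^E$ put
\[
 b(F)=\sum_{i\in F}b_i,\qquad o_b(F)=1+b(F),\qquad
 C(E,b)=\RG\bigl(X,\Omega^\bullet\langle o_b\rangle\bigr).
\]
We also write $b$ for its restrictions to $E|F$ and $E/F$.
For the empty arrangement on the zero space, $C(E,b)=\K$.

\begin{lemma}[The untwisted complex]\label{lem:base}
One has $\reg C(E,0)\le2n$. There is a linear functional
\[
 \tau:H^n\bigl(\overline{C(E,0)}\bigr)_{pn}\longrightarrow\K
\]
which, for $g\in R$ of degree $(p-1)n$, sends the class of
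$g\,dz_1\wedge\dots\wedge dz_n$ to the coefficient of
$(z_1\cdots z_n)^{p-1}$ in $g$.
\end{lemma}
\begin{proof}
Let $\mathcal H^j$ be the $j$-th cohomology sheaf of
$\Omega^\bullet(-\Delta)$. The logarithmic inverse Cartier map
$g\,\dlog t_I\mapsto g^p\dlog t_I$ is an isomorphism
$\Omega^j(-\Delta)\to\mathcal H^j$; see \cite[Section~3]{Hara}.
(On a chart, the forms $t^\alpha\dlog t_I$ with a fixed exponent
$\alpha$ make up an exact complex unless $p$ divides every $\alpha_s$.)
Hence $\RG(X,\mathcal H^j)$ is obtained from \eqref{eq:duality} by the
isomorphism $R\to B$, $g\mapsto g^p$, which multiplies degrees by $p$.

The $i$-th term of a minimal free resolution of $L^{n-j}$ is generated
in degrees at least $i$. So \eqref{eq:duality} is represented by a free
complex whose $i$-th term is generated in degrees at most $n-i$.
Therefore $\RG(X,\mathcal H^j)[-j]$ has regularity at most $n+j\le2n$,
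and \eqref{eq:triangle} gives the first assertion.

For $j=n$, \eqref{eq:duality} is the free module on
$dz=dz_1\wedge\dots\wedge dz_n$. Thus $\RG(X,\mathcal H^n)$ is the free
$B$-module on the class of $(z_1\cdots z_n)^{p-1}dz$. The natural map
$C(E,0)\to\RG(X,\mathcal H^n)[-n]$ induces $\tau$. Every other monomial
of degree $(p-1)n$ has an exponent smaller than $p-1$, and so gives an
exact form.
\end{proof}

\begin{lemma}[Lowering one multiplicity]\label{lem:layer}
Suppose that $b_i\ge1$, and obtain $b'$ from $b$ by subtracting one from
$b_i$. Then
$\Omega^\bullet\langle o_{b'}\rangle/\Omega^\bullet\langle o_b\rangle$
has a filtration with one quotient $\mathcal G_F$ for each flat
$F\ni i$. One has $\RG(\mathcal G_F)=0$ unless $p$ divides $b(F)$, and
\[
 \reg\RG(\mathcal G_F)\le\rk F+\frac{b(F)}p+\reg C(E/F,b).
\]
\end{lemma}
\begin{proof}
Pass from $o_b$ to $o_{b'}$ by lowering the value at one flat at a
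time, in order of increasing rank. Let $o$ be the function obtained
just after treating $F$, so that
$\mathcal G_F=\Omega^\bullet\langle o\rangle|_{\Delta_F}$. Then $o$
agrees with $o_{b'}$ on the flats contained in $F$, and with $o_b$ on
the flats properly containing $F$. In particular,
\begin{equation}\label{eq:orders}
 o(F)=b(F),\qquad o(F')-o(F)=1+b(F'\setminus F)\quad(F'\supsetneq F).
\end{equation}

\emph{A product decomposition.}
Put $\rho=\rk F$ and choose a splitting $V=V'\oplus V_F$. The order of
a function along $\Delta_F$ is its order in the variables of $V'$.
Expand a local section of $\Omega^\bullet\langle o\rangle$ into
components homogeneous under scaling of $V'$, and retain the component
of weight $o(F)$. This operation commutes with exterior
differentiation, and we claim that it induces
\begin{equation}\label{eq:product}
 \mathcal G_F\cong
 \bigl(\Omega^\bullet_{X(E|F)}\langle o_{b'}\rangle|_{\Delta_F}\bigr)
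 \boxtimes\Omega^\bullet_{X(E/F)}\langle o_b\rangle.
\end{equation}

Only charts with $F_\rho=F$ meet $\Delta_F$. Such a chain determines a
chart of $X(E|F)$ with coordinates $t'_1,\dots,t'_\rho$ and a chart of
$X(E/F)$ with coordinates $t''_{\rho+1},\dots,t''_n$. By
\eqref{eq:chart}, the lowest component of $t_s$ is $t'_s$ for $s<\rho$
and $t''_s$ for $s>\rho$, while that of $t_\rho$ is
$t'_\rho/(t''_{\rho+1}\cdots t''_n)$. The units $u_l$ and the forms
$\dlog z_s$ become the corresponding units and forms of the two smaller
charts. The local generator $\prod_st_s^{o(F_s)}$ becomes
\[
 \prod_{s\le\rho}(t'_s)^{o(F_s)}\prod_{s>\rho}(t''_s)^{o(F_s)-o(F)}.
\]
Together with \eqref{eq:orders}, this proves \eqref{eq:product}.

\emph{The first factor.}
Restriction to $t'_\rho=0$ picks out the component of lowest internal
degree, which is $b(F)$. The K\"unneth formula therefore gives
\[
 \RG(\mathcal G_F)\cong C(E|F,b')_{b(F)}\otimes_\K C(E/F,b),
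\]
where $B$ acts on the second factor by restriction to $V_F$.
Contraction with the Euler vector field shows that multiplication by
$b(F)$ is homotopic to zero on the first factor. This factor is
therefore exact unless $p$ divides $b(F)$.

Multiplication by $\prod_{l\in F}\ell_l^{b'_l}$ identifies
$\Omega^j(-\Delta)$ with $\Omega^j\langle o_{b'}\rangle$ on $X(E|F)$.
By the last assertion of Lemma~\ref{lem:log}, the first factor has no
cohomology above degree $\rho$. The regularity bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forms}]
Put $\kappa=4/(p+1)$, and let $\mu(E)$ be the maximum of
$\kappa|F|-\rk F$ over the nonempty flats, with
$\mu(\varnothing)=-\infty$. We must show that $\mu(E)\ge1$.
Let $Z(E,b)$ be the cone of $C(E,b)\to C(E,0)$.

\emph{The inductive estimate.}
We claim that every arrangement and every $b\in\{0,1,2\}^E$ satisfy
\begin{equation}\label{eq:reg}
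 \reg Z(E,b)\le2n-1+\mu(E),\qquad
 \reg C(E,b)\le2n+\max\{0,\mu(E)\}.
\end{equation}
The second inequality follows from the first, by Lemma~\ref{lem:base}
and \eqref{eq:triangle}. We induct on $n$, the case $n=0$ being clear.

Lower $b$ to zero one unit at a time. By \eqref{eq:triangle}, it is
enough to bound each nonzero complex $\RG(\mathcal G_F)$ supplied by
Lemma~\ref{lem:layer}. For such a complex, the current value of $b(F)$
is $pa$ with $a\ge1$, and $pa\le2|F|$. If $a=1$, then $2|F|\ge p+1$
because $p$ is odd. If $a\ge2$, then $\kappa|F|\ge2pa/(p+1)\ge3a/2$.
In both cases $a\le\kappa|F|-1$. Induction for $E/F$ gives
\begin{align*}
 \reg\RG(\mathcal G_F)
 &\le\rk F+a+2(n-\rk F)+\max\{0,\mu(E/F)\}\\
 &\le2n-1+(\kappa|F|-\rk F)+\max\{0,\mu(E/F)\}\\
 &\le2n-1+\mu(E).
\end{align*}
The last step uses the description of the flats of $E/F$.
This proves \eqref{eq:reg}.

\emph{Extracting a coefficient.}
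Suppose that $\mu(E)<1$, and take every $b_i=2$. By \eqref{eq:reg},
$H^n(\overline{Z(E,b)})_{pn}=0$. Hence
\[
 H^n\bigl(\overline{C(E,b)}\bigr)_{pn}\longrightarrow
 H^n\bigl(\overline{C(E,0)}\bigr)_{pn}
\]
is surjective, and its composite with $\tau$ is nonzero.
Put $f=\prod_i\ell_i$. Since $f$ has order $|F|$ along $\Delta_F$, there
are inclusions of complexes
\[
 \Omega^\bullet\langle o_b\rangle\subseteq f^2\Omega^\bullet
 \subseteq\Omega^\bullet(-\Delta).
\]
By Lemma~\ref{lem:log}, $C'=\RG(X,f^2\Omega^\bullet)$ is the complex of
modules $f^2L^0\to\dots\to f^2L^n$. In particular $H^n(\overline{C'})$
is a quotient of $f^2L^n$. So $\tau$ is nonzero on some element of
$f^2L^n$ of degree $pn$.

A form in $L^n$ has at most simple poles along the hyperplanes, whence
$f^2L^n\subseteq fR\,dz$. Thus some multiple of $f$ contains the
monomial $(z_1\cdots z_n)^{p-1}$. This contradicts
$f\in(z_1^p,\dots,z_n^p)$.
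\end{proof}

\subsection{From linear forms to subspaces}

We use Rado's theorem in its defect form \cite[Section~11.2]{Oxley}.
If $(U_i)_{i\in F}$ are subspaces of a vector space, the largest rank
of a family of vectors $\lambda_i\in U_i$ is
\begin{equation}\label{eq:rado}
 \min_{S\subseteq F}\Bigl(\dim\sum_{i\in S}U_i+|F\setminus S|\Bigr).
\end{equation}
The passage from covers to polynomials is that of Alon and Tarsi
\cite{AlonTarsi}.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Counting points gives $k\ge p^e$. Let $U_i\le W^*$ be the annihilator of
$W_i$, and let $c(S)=\dim\sum_{i\in S}U_i$ be the codimension of
$W_S=\bigcap_{i\in S}W_i$. The next two paragraphs apply to every cover
by cosets of codimension at least $e\ge1$, whether irredundant or not.

\emph{Some $S$ has $|S|\ge c(S)+(p-1)^e$.}
Choose as many linearly independent functionals as possible, say $h$,
with at most one from each $U_i$. Extend them to a system of
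coordinates. By deleting one value of each coordinate, we obtain a box
of side $p-1$ that avoids the $h$ corresponding members. On any other
member, some $e$ coordinates are determined by the rest, so it contains
at most a proportion $(p-1)^{-e}$ of the box. Hence $k-h\ge(p-1)^e$, and
\eqref{eq:rado} supplies $S$.

\emph{For odd $p$, some $S$ has $|S|\ge\frac{p+1}4(c(S)+1)$.}
For $\lambda_i\in U_i$, let $\alpha_i$ be its value on the $i$-th
member. The polynomial $\prod_i(\lambda_i-\alpha_i)$ vanishes on $W$.
Division by the polynomials $z_j^p-z_j$ leaves no remainder, and
comparison of the terms of degree $k$ shows that
$\prod_i\lambda_i\in(z_1^p,\dots,z_N^p)$. By multilinearity this remains
true for $\lambda_i\in U_i\otimes\overline{\F}_p$. Choose these forms in
general position, so that every subfamily has the rank \eqref{eq:rado}.
Proposition~\ref{prop:forms} gives $S\subseteq F$ with
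$|F|\ge\frac{p+1}4(c(S)+|F\setminus S|+1)$. As $p+1\ge4$, the set $S$
has the required property.

\emph{Extension to the whole cover.}
We have found a set satisfying $|S|\ge\sigma c(S)+\beta$, where
$(\sigma,\beta)$ is $(1,(p-1)^e)$ or $(\frac{p+1}4,\frac{p+1}4)$.
Take such a set of maximum size, and suppose that $S\ne E$. If $x$ is a
private point of a member outside $S$, then $x+W_S$ is covered by the
members outside $S$. If one of them contains $x+W_S$, we can add it to
$S$ without changing $c(S)$. Otherwise apply the relevant paragraph
above inside $x+W_S$, with $e=1$. It gives a nonempty
$T\subseteq E\setminus S$ with $|T|\ge\sigma(c(S\cup T)-c(S))$, and we
can add $T$. Both cases contradict the choice of $S$. Thus $S=E$, and
$c(E)=N$.
\end{proof}

\section{Separation of the primitive quotients}\label{sec:primitive}

It remains to find the subfamily that Proposition~\ref{prop:reduction}
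forbids.

\begin{proposition}[Covers by maximal cosets]\label{prop:maximal}
If a finite group $G$ is covered irredundantly by cosets of maximal
subgroups $H_i$, then $H_S\preceq_{|S|-1}G$ for some nonempty
$S\subseteq E$.
\end{proposition}

Fix such a cover throughout the section. Let $K_i$ be the core of
$H_i$, and let $I_i/K_i$ be the socle of the primitive group $G/K_i$.
We recall Baer's description \cite[Section~1.1]{BBE}. The socle is a
self-centralizing abelian minimal normal subgroup complemented by
$H_i/K_i$, or a nonabelian minimal normal subgroup with trivial
centralizer, or a product of two nonabelian minimal normal subgroups.
In the last case each of the two is the centralizer of the other and
has order $[G:H_i]$.

The \emph{inneriser} of a chief factor $A/A'$ is the subgroup
$AC_G(A/A')$ of elements inducing inner automorphisms on it. It depends
only on the $G$-isomorphism type of the factor. In all three cases,
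$I_i$ is the inneriser of every minimal normal subgroup of $G/K_i$.

\subsection{Confining the cover to one type of socle}

Number the members so that $I=I_1$ has the least order among the $I_i$.
If $I/K_1$ is abelian, let $J$ consist of the indices $i$ for which
$I_i/K_i$ is $G$-isomorphic to $I/K_1$. Otherwise let $J$ consist of
those for which $I_i=I$ and $I/K_i$ is nonabelian. In both cases
$I_i=I$ and $H_iI=G$ for all $i\in J$. Put $M=\bigcap_{i\in J}K_i$.

The next lemma is a variant of a standard property of crowns; compare
\cite[Section~1.3]{BBE}.

\begin{lemma}[Confinement]\label{lem:confine}
The members indexed by $J$ cover some coset $xI$.
\end{lemma}
\begin{proof}
Put $L=\bigcap_{j\notin J}K_j$, with $L=G$ if $J=E$. We show that
$I\le LM$. Otherwise take a chief factor of $G$ between $LM$ and $LI$.
It is $G$-isomorphic to a chief factor between $M$ and $I$, and hence to
a minimal normal subgroup of $G/K_i$ for some $i\in J$. Its inneriser is
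therefore $I$.

As the factor lies above $L$, it is also $G$-isomorphic to a factor
$A/A'$ in a chief series of $G/K_j$ through $I_j/K_j$, for some
$j\notin J$. If $A\le I_j$, it is $G$-isomorphic to a minimal normal
subgroup of $G/K_j$, which forces $j\in J$. If $I_j\le A'$, then
$I_j<A\le I$, contrary to the choice of $I$. Thus $I\le LM$.

Let $x$ be a private point of the first member. The coset $xL$ misses
all members outside $J$, so it is covered by those in $J$. These are
unions of cosets of $M$, and so they cover $xLM\supseteq xI$.
\end{proof}

\subsection{Abelian socles}

\begin{lemma}[The abelian case]\label{lem:abelian}
If $I/K_1$ is abelian, then $H_S\le G$ is an $|S|$-step for some
$S\subseteq J$.
\end{lemma}
\begin{proof}
Let $V=I/K_1$ have order $q=p^e$, and put $Q=G/I\le\GL_e(p)$.
For $i\in J$, the $i$-th member meets $xI$ in a coset of
$H_i\cap I=K_i$. Choose an irredundant subcover of $xI$, indexed by
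$S\subseteq J$, and put $m=|S|$. The $G$-module
$W=I/\bigcap_{i\in S}K_i$ embeds in $V^m$, so $W\cong V^\rho$ for some
$\rho\ge1$. Hence
\[
 [G:H_S]\le q^\rho|Q|.
\]
Proposition~\ref{prop:linear}, applied to the induced cover of $W$,
gives
\begin{equation}\label{eq:three}
 m\ge q,\qquad m\ge e\rho+(p-1)^e,\qquad
 m\ge\frac{p+1}4(e\rho+1)\quad(p\text{ odd}).
\end{equation}

We need one further bound in characteristic two:
\begin{equation}\label{eq:binary}
 m\ge3q/2\qquad\text{if }\End_G(V)=\F_2\text{ and }\rho\ge2.
\end{equation}
In this case write $W=V\otimes\F_2^\rho$. The $i$-th subspace is the
kernel of $1\otimes\lambda_i$, where the functionals $\lambda_i$ span
the dual of $\F_2^\rho$. Given $0\ne u\in\F_2^\rho$, take a private
point $w$ of a member with $\lambda_i(u)\ne0$. The set $w+V\otimes u$
has $q$ points. It misses all members with $\lambda_i(u)=0$, and meets
each other member once. Thus at least $q$ of the $\lambda_i$ are nonzero
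at $u$. Apply this to the three nonzero vectors of a plane. Each
$\lambda_i$ is nonzero at no more than two of them, which proves
\eqref{eq:binary}.

By Lemma~\ref{lem:num-abelian}, these inequalities imply both
$q^\rho|Q|<\gamma^{m-1}$ and $q^\rho|Q|\le m!$.
\end{proof}

\subsection{Nonabelian socles}

A primitive group $P$ of degree $m\ge5$ that does not contain $\Alt(m)$
satisfies
\begin{equation}\label{eq:primitive}
 |P|<\gamma^{m-1}.
\end{equation}
Indeed, Mar\'oti \cite[Corollary~1.2]{Maroti} proved that $|P|<3^m$,
and $3^m<\gamma^{m-1}$ for $m\ge13$. For $m=5,\dots,12$ the largest
orders are $20$, $120$, $168$, $1344$, $1512$, $1440$, $7920$ and
$95040$ \cite{DixonMortimer}, each less than $3^{m-1}$.

\begin{lemma}[The nonabelian case]\label{lem:nonabelian}
If $I/K_1$ is nonabelian, then $H_S\le G$ is an $m$-step for some
$S\subseteq J$ and some $m\le|S|$.
\end{lemma}
\begin{proof}
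Only the members in $J$ will be used, so we may factor out $M$.
Now $I$ is a subdirect product of nonabelian simple groups. It is
therefore a direct product of nonabelian minimal normal subgroups $N_s$
of $G$, and each $K_i$, for $i\in J$, is the product of all but one or
two of them. Call the omitted indices the \emph{support} of $i$.
Whether a point of $xI$ lies in the $i$-th member depends only on its
coordinates in this support.

Choose a minimal set $\Sigma$ such that the members supported in
$\Sigma$ cover $xI$. Regard these members as the loops and edges of a
multigraph on $\Sigma$, according as their support has size one or two.
By the degree of a vertex we mean its number of edges, not counting
loops. Put
\[
 y_s=\log_\gamma|N_s|,\qquad z=\log_\gamma[G:I],\qquad v_s=2y_s+z+1.
\]
As $I$ is the inneriser of $N_s$, the group $G/I$ embeds in
$\Out(N_s)$. Lemma~\ref{lem:num-nonabelian} gives
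\begin{equation}\label{eq:room}
 |N_s|>v_s(y_s+z+2).
\end{equation}

\emph{Case 1: every vertex $s$ has degree greater than $v_s$.}
Let $S$ be the edge set of a connected component, with $h\ge2$
vertices. The numbers $y=y_s$ and $v=v_s$ are constant on this
component, and
\[
 |S|>hv/2\ge hy+z+1.
\]
The subgroup $H_S$ contains every $N_s$ outside the component. Hence
$[G:H_S]\le\gamma^{hy+z}<\gamma^{|S|-1}$. Since $y>3$, we have
$|S|\ge5$, and so this is an $|S|$-step.

\emph{Case 2: some vertex $s$ has degree at most $v_s$.}
Omit the subscript $s$, and let $S$ be the set of loops at this vertex.
By the minimality of $\Sigma$, some coset of $N$ in $xI$ misses all
members supported in $\Sigma\setminus\{s\}$. It is therefore covered by
the loops and edges at $s$. Each of these satisfies $H_iN=G$, and so
covers a proportion $1/[G:H_i]$ of the coset. An edge covers a
proportion $1/|N|$. As $v<|N|$, the set $S$ is nonempty, and
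\begin{equation}\label{eq:loops}
 |S|\ge m\Bigl(1-\frac v{|N|}\Bigr),\qquad
 \text{where }m=\min_{i\in S}[G:H_i].
\end{equation}
All these loops have core $C_G(N)$. Thus $H_S\ge C_G(N)$, and
$P=G/C_G(N)$ is a primitive group of degree $m\ge5$ and order
$\gamma^{y+z}$.

If $mv\ge|N|$, then \eqref{eq:loops} and \eqref{eq:room} give
$|S|\ge|N|/v-1>y+z+1$. So $|S|\ge5$ and $|P|<\gamma^{|S|-1}$, and we
have an $|S|$-step. If $mv<|N|$, then \eqref{eq:loops} gives
$|S|\ge m$. In this case $H_S\le G$ is an $m$-step: it is of type (S2)
if $P$ contains $\Alt(m)$, and of type (S1) otherwise, by
\eqref{eq:primitive}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maximal}]
Apply Lemma~\ref{lem:abelian} or Lemma~\ref{lem:nonabelian}, according
to the type of $I/K_1$.
\end{proof}

\section{Proof of the main theorems and open questions}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
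The counterexample supplied by Proposition~\ref{prop:reduction} would
contradict Proposition~\ref{prop:maximal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ does not involve $\Alt(d+1)$, and take the chain of
Theorem~\ref{thm:structure}. Every $m$-step of type (S2) has $m\le d$.

Let $d\ge6$. We check that every $m$-step has index at most
$\varphi_d(m-1)$. For $m\le d$ this number is $m!$. For $m>d$ the step
is of type (S1). Write $m-1=a'(d-1)+r'$ with $a'\ge1$ and
$0\le r'\le d-2$. The ratio $(j+1)!/\gamma^j$ is least at $j=2$,
increases thereafter, and exceeds one at $j=5$. Therefore
\[
 \frac{\varphi_d(m-1)}{\gamma^{m-1}}
 =\Bigl(\frac{d!}{\gamma^{d-1}}\Bigr)^{a'}\frac{(r'+1)!}{\gamma^{r'}}
 \ge\frac{6!}{\gamma^5}\cdot\frac{3!}{\gamma^2}>\frac{4320}{4262}>1.
\]
Multiplying along the chain and using \eqref{eq:supermult} gives
$[G:D]\le\varphi_d(k-1)$. Lemma~\ref{lem:model} attains this value,
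which proves \eqref{eq:main}.

Now let $d\ge5$ and put $c=(d!)^{1/(d-1)}$. The sequence
$(m!)^{1/(m-1)}$ is strictly increasing, and $c\ge120^{1/4}>\gamma$.
Hence every $m$-step has index at most $c^{m-1}$, and
\eqref{eq:rate} follows. Equality for a step requires type (S2), with
$m=d$ and index $d!$. The smaller subgroup is then the kernel of a
homomorphism onto $\Sym(d)$. So equality in \eqref{eq:rate} gives the
stated series. The converse is immediate, and Lemma~\ref{lem:model}
supplies the examples.
\end{proof}

\subsection*{Open questions}

Our result is not exact at the lower end of the range of $d$.
For $d=5$ it determines $f_5(k)$ when $k\equiv1\pmod4$, and determines
it within a factor of two for every $k$. For soluble groups, the covers
of $\Sym(4)^a$ in Lemma~\ref{lem:model} place the best exponential base
between $24^{1/3}=2.88\ldots$ and $3.3$.

\paragraph{Question 1 (The remaining degrees).}
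Does \eqref{eq:main} hold for $d=5$ and every $k$? Is $\varphi_4(k-1)$
the exact maximum for soluble groups?

\paragraph{Question 2 (Abelian groups).}
What is the best exponential base for abelian groups? The $p+1$ lines
through the origin of $\F_p^2$ show that it is at least $3^{2/3}$, if
the bound is written in the form $c^{k-1}$.

\appendix
\section{Numerical estimates}\label{app:numerics}

We prove the two comparisons used in Section~\ref{sec:primitive}.
Logarithms without a subscript are natural, and
$1.1939<\log\gamma<1.194$.

\begin{lemma}[Abelian socles]\label{lem:num-abelian}
Let $Q$ act faithfully and irreducibly on $V=\F_p^e$, and put $q=p^e$.
If positive integers $m$ and $\rho$ satisfy \eqref{eq:three} and
\eqref{eq:binary}, then $q^\rho|Q|<\gamma^{m-1}$ and $q^\rho|Q|\le m!$.
\end{lemma}
\begin{proof}
We use $|Q|\le|\GL_e(p)|<p^{e^2}$ and $m\ge q$ throughout.

\emph{The prime $2$.}
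Since $q^\rho\le2^{m-1}$, it suffices to have $|Q|<1.65^{m-1}$. This is
clear for $e=1$, so let $e\ge2$, and note that $\log_21.65>0.72$.
If the endomorphism field is larger than $\F_2$, then
$|Q|<2^{e^2/2}<1.65^{q-1}$. If it is $\F_2$ and $\rho\ge2$, use
\eqref{eq:binary} together with
\[
 6<1.65^5,\qquad168<1.65^{11},\qquad
 2^{e^2}<1.65^{3q/2-1}\quad(e\ge4).
\]
If $\rho=1$, we argue directly: $q|Q|$ is at most $24$, $1344$ and
$2^{e^2+e}$ for $e=2$, $e=3$ and $e\ge4$ respectively, and each of these
is less than $3^{q-1}$.

\emph{The prime $3$.}
Here $q^\rho\le3^{m-2^e}$, so it suffices to have
$|Q|<3^{2^e-1}\cdot1.1^{q-1}$. For $e=1,2,3$ the left side is at most
$2$, $48$, $11232$, and the right side exceeds $3$, $57$, $26000$.
For $e\ge4$ use $e^2\le2^e$ and $1.1^{80}>3$.

\emph{The prime $5$.}
Here $q^\rho\le5^{2m/3-1}$ and $\gamma/5^{2/3}>1.128$, so it suffices to
have $|Q|<1.5\cdot1.128^m$. This holds for $e\ge3$, since
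$e^2\log5<0.12\cdot5^e$. It also holds for $e=1$ and $m\ge10$.
For $e=1$ and $m\le9$, we have
$q^\rho|Q|\le4\cdot5^{m-4}<\gamma^{m-1}$, because
$12500<14064<\gamma^8$.

For $e=2$ we have $|Q|\le480$ and $m-1\ge\max\{2\rho+15,\,3\rho+1\}$.
As $\gamma^2<25<\gamma^3$, the worst case is $\rho=14$, where both
expressions equal $43$. There
\[
 \log(480\cdot25^{14})<51.24<51.33<43\log\gamma.
\]

\emph{The primes $p\ge7$.}
Now $p^{4/(p+1)}\le\sqrt7$, so $q^\rho\le7^{m/2}/7$. As
$\gamma/\sqrt7>1.24$, it suffices to have $|Q|<2\cdot1.24^q$. For $e=1$
this follows from $|Q|\le p-1$. For $e\ge2$ it follows from
$e^2\log p<0.21\,p^e$.

Finally, $\gamma^{m-1}<m!$ for $m\ge5$. If $m\le4$, then $q\le4$. For
$q=2$ and $q=3$, the product $q^\rho|Q|$ is at most $2^{m-1}$ and
$2\cdot3^{m-2}$ respectively. For $q=4$ we have $m=4$ and $\rho=1$, and
it is at most $24$. In each case it is at most $m!$.
\end{proof}

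\begin{lemma}[Nonabelian socles]\label{lem:num-nonabelian}
Let $N=T^t$ with $T$ nonabelian simple. If $y=\log_\gamma|N|$ and
$0\le z\le\log_\gamma|\Out(N)|$, then
\[
 (2y+z+1)(y+z+2)<|N|.
\]
\end{lemma}
\begin{proof}
For $N=\Alt(5)$ we have $y<3.43$ and $z<0.59$, and the product is less
than $51$. In general $T$ is $2$-generated, so $|\Out(T)|\le|T|$ and
$z\le y+\log_\gamma t!$.

If $t=1$ and $|T|\ge168$, the product is at most $(3y+1)(2y+2)$. This is
less than $148$ when $\gamma^y=168$. If $t\ge2$, then $t\le y/3.4$ and
$\log_\gamma t!\le t^2/3\le y^2/34$. The product is then at most
\[
 (3y+y^2/34+1)(2y+y^2/34+2),
\]
which is less than $400$ when $\gamma^y=3600$. Both polynomials have
logarithmic derivative at most $4/y$, and $4/y<\log\gamma$ for $y\ge4$.
The inequalities therefore persist for all larger values of $|N|$.
\end{proof}

\end{document}
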